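# Exact static limit of the irreducible vertex in the Anderson insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-frequency limit of the electron-hole irreducible vertex of the Anderson model in the localized phase, in any dimension and at any transferred momentum. The limit exists in the resolvent sense and involves only the averaged propagator and the retarded-retarded two-particle function. It contains no Cooper pole. For Cauchy disorder we obtain it in closed form, as a forward and a backward delta function whose weights do not involve the localization length. The full two-particle function nevertheless keeps its $1/\omega$ pole, and the self-energy is finite. The results are proved for smooth disorder distributions under the fractional-moment condition of localization.

---

An Anderson insulator has states at the Fermi energy and yet does not conduct [1]. At strong disorder this is a theorem [2,3]. Much less is known about how localization is encoded in the averaged functions on which diagrammatic theories are built. The central one is the electron-hole irreducible vertex, and its low-frequency behavior in the insulator is disputed.

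In the self-consistent theory of Vollhardt and Wölfle [4] this vertex contains a Cooper pole, which in the insulator diverges as $1/\omega$ at all momenta. Janiš and Kolorenč [5] argued that such a pole, combined with the Ward identity, destroys the self-energy. They concluded that the irreducible vertex must be regular and that the full two-particle function loses its diffusion pole. Janiš [6] reached the same conclusion from the parquet equations, for an assumed form of the singularity. Suslov [7] objected that the $1/\omega$ pole of the full function, found by Berezinskii and Gor'kov [8], cannot disappear. In his theory the irreducible vertex keeps its pole, which drops out of the Ward identity by orthogonality. He also noticed that the vertex of a single isolated site has no such pole [9]. None of these works obtains the vertex of a localized lattice model without an ansatz.

The aim of this Letter is to compute that vertex in the static limit, Eq. (9) below. The result proves the absence of the Cooper pole asserted in Refs. [5,6] and shows what replaces it. It also identifies the step that fails when the absence of the diffusion pole is inferred from it.

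We consider on $\mathbb Z^d$, $d\ge1$, the Hamiltonian

$$
\hat H=t\sum_{x\sim x'}|x\rangle\langle x'|+\sum_x v_x|x\rangle\langle x| ,\qquad t>0, \tag{1}
$$

with nearest-neighbor dispersion $\epsilon(k)=2t\sum_j\cos k_j$. The $v_x$ are independent with a common density $\rho$. We assume that $\rho',\rho'',\rho'''$ are integrable and that $\mathbb E|v_x|^\kappa<\infty$ for some $\kappa>0$, where $\mathbb E$ is the configurational average. Gaussian and Cauchy disorder are included.

Let $\hat G(z)=(z-\hat H)^{-1}$, and let $\hat G_W$ be the resolvent of the restriction of $\hat H$ to $W\subset\mathbb Z^d$, extended by zero. We put $\hat B=-\operatorname{Im}\hat G$. The averaged propagator is $G(k,z)=[z-\epsilon(k)-\Sigma(k,z)]^{-1}$.

By an insulator at energy $E$ we mean that the density of states $n(E)$ is positive and that, for some $s\in(0,1)$ and $C,\mu,\delta>0$,

$$
\mathbb E|\hat G_W(x,x';z)|^s\le Ce^{-\mu|x-x'|} \tag{2}
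$$

for all $W$, $|\operatorname{Re}z-E|\le\delta$ and $0<\operatorname{Im}z\le1$. Distances are measured in the maximum norm. Condition (2) holds at all energies when $t$ is small enough, with constants uniform as $t\to0$ [2,3]. We assume an insulator throughout.

Two-particle functions are operators on functions $f(k)$ of the fermionic momentum, or equivalently on their Fourier coefficients $f(r)\in\ell^2(\mathbb Z^d)$. Fix the transferred momentum $q$, put $k_\pm=k\pm q/2$, and associate with $f$ the matrix

$$
X_f(x,x')=e^{iq\cdot(x+x')/2}f(x-x'). \tag{3}
$$

Transposition of $X_f$ is the time reversal $(Tf)(k)=f(-k)$. The projections on even and odd functions are $\Pi_\pm=(1\pm T)/2$.

For $z_\pm=E\pm\omega/2$ with $\operatorname{Im}\omega>0$, the averaged two-particle resolvent $K(\omega)$ is the map $X_f\mapsto\mathbb E[\hat G(z_+)X_f\hat G(z_-)]$. Its kernel is

$$
K(r,r')=\sum_xe^{iq\cdot[x+(r'-r)/2]}\,\mathbb E\big[\hat G(r,x+r';z_+)\hat G(x,0;z_-)\big]. \tag{4}
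$$

Let $\mathcal G$ be multiplication by $G(k_+,z_+)G(k_-,z_-)$. The Bethe-Salpeter equation $K=\mathcal G+\mathcal G\Lambda K$ defines the irreducible vertex

$$
\Lambda(\omega)=\mathcal G(\omega)^{-1}-K(\omega)^{-1} \tag{5}
$$

whenever $K$ is invertible. At real $\omega$ we mean the strong boundary value.

Let $\Delta G=G(k,z_+)-G(k,z_-)$, and define $\Delta\Sigma$ likewise. At $q=0$ the resolvent identity gives

$$
K\,1=-\Delta G/\omega,\qquad\text{hence}\qquad\Lambda\,\Delta G=\Delta\Sigma . \tag{6}
$$

Thus the Ward identity of Ref. [4] holds wherever $\Lambda$ exists.

We need one more representation. Random matrices with $Y(x+a,x'+a;v)=e^{iq\cdot a}Y(x,x';v_{\cdot+a})$ form a Hilbert space with $\|Y\|^2=\mathbb E\sum_x|Y(x,0)|^2$; compare Ref. [10]. The $X_f$ are its nonrandom elements, and $\mathbb E$ is the orthogonal projection on them. Left and right multiplications by resolvents are commuting normal operators on this space, so they can be handled like complex numbers.

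For $z,w$ in the upper half-plane let $Q(z,w)$ be the retarded-retarded map $X_f\mapsto\mathbb E[\hat G(z)X_f\hat G(w)]$. Let $N(z,w)\ge0$ be the same map with $\hat B$ in place of $\hat G$. For complex numbers, $\operatorname{Re}(g_1\bar g_2)=\operatorname{Re}(g_1g_2)+2\operatorname{Im}g_1\operatorname{Im}g_2$. The Hermitian parts therefore obey

$$
\operatorname{Re}K(\omega)=\operatorname{Re}Q(z_+,\bar z_-)+2N(z_+,\bar z_-). \tag{7}
$$

Since $\hat G$ is a symmetric matrix, $K(\omega)^*=TK(-\bar\omega)T$, while $Q(z,z)$ and $N(z,z)$ commute with $T$. We abbreviate $K_\eta=K(2i\eta)$ and $N_\eta=N(E+i\eta,E+i\eta)$.

Our first statement describes the ingredients of Eq. (5).

**Theorem 1.**

(a) The limit $G^R(k)=G(k,E+i0)$ exists, is real analytic in $k$, and has $\operatorname{Im}G^R(k)<0$ for all $k$. The self-energy is finite and Hölder continuous at $E$.

(b) The norm limit $R=\lim_{z,w\to E}\operatorname{Re}Q(z,w)$ exists and commutes with $T$. It differs from multiplication by $\operatorname{Re}[G^R(k_+)G^R(k_-)]$ by a compact operator.

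(c) As $\eta\to0$, $\eta K_\eta\to2P$ in norm, uniformly in $q$. The residue $P\ge0$ has as its null space exactly the odd functions.

The pole in (c) is that of Ref. [8], and its evenness is familiar from the twin scattering peaks of localized waves [11]. What matters here is that *every* nonzero even function feels it.

Irreducible vertices can diverge at special parameter values [12], so we do not assume that $K$ is invertible. We state the main result for the resolvent of $K$.

**Theorem 2.** Let $\lambda$ be real with $R+\lambda\ge c>0$. Then $S(\omega)=[K(\omega)+\lambda]^{-1}$ is bounded and analytic in an upper half-disc around $\omega=0$, and

$$
S(\omega)\to S_0=(R+\lambda)^{-1}\Pi_-,\qquad S(\omega)^*\to S_0 \tag{8}
$$

strongly as $\omega\to0$. This holds in every sector $|\operatorname{Re}\omega|\le C\operatorname{Im}\omega$, and along the real axis outside a set of density zero at the origin.

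We call these ways of approaching zero admissible. Let $R_-$ be the restriction of $R$ to odd functions. If $R_-$ is injective, Eq. (8) says that $K^{-1}\to R_-^{-1}\Pi_-$ in the strong resolvent sense. The static vertex is then

$$
\boxed{\;\Lambda_0=\frac1{G^R(k_+)\,G^A(k_-)}-R_-^{-1}\,\Pi_-\;} \tag{9}
$$

with $G^A=\overline{G^R}$. The consequences for $\Lambda$ itself are as follows.

**Corollary.** Let $\omega_n\to0$ be an admissible sequence on which $\Lambda$ exists.

(a) Suppose that $a_n\to0$ and that $a_n\Lambda(\omega_n)$ has a weak limit $L$. Then $\Pi_+L=0$ and $RL=0$. If $R_-$ is injective, then $L=0$.

(b) If $\Lambda(\omega_n)$ is bounded, then $R_-$ is invertible and $\Lambda(\omega_n)\to\Lambda_0$ strongly.

(c) If $R\ge c>0$, then $\Lambda(\omega)$ exists and is uniformly bounded in a whole upper half-disc and almost everywhere on its real diameter. It converges strongly to $\Lambda_0$ along every admissible approach.

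Part (a) with $a_n=\omega_n$ excludes the Cooper pole $\propto1/\{-i\omega[1+\xi^2(k+k')^2]\}$ in every insulator, because its residue has $\langle1,L1\rangle\ne0$. For injective $R_-$ it excludes any $1/\omega$ pole, including one that is invisible in the Ward identity as in Ref. [7].

We prove these statements through four lemmas. Constants may change from line to line, and those in Lemmas 1 and 3 do not depend on $q$.

We begin with two consequences of Eq. (2). Let $W$ contain the cube of radius $L$ around $x_1$, and let $\operatorname{Im}z\ge y$. In the resolvent identity across the boundary of $W$, bound one factor by $1/y$ and the other by $\mathbb E|\hat G_W|\le y^{s-1}\mathbb E|\hat G_W|^s$. This gives

$$
\mathbb E|\hat G(x_1,x_2)-\hat G_W(x_1,x_2)|\le Cy^{-2}e^{-\mu L/2}. \tag{10}
$$

Next put $D=|x_1-x_2|+|x_1-x_3|+|x_3-x_4|$. If both energies have imaginary part at least $y$, then for some $\mu'>0$

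$$
\big|\operatorname{Cov}\big(\hat G(x_1,x_2),\hat G(x_3,x_4)\big)\big|\le Cy^{-3}e^{-\mu'D}. \tag{11}
$$

Indeed, one of the three distances is at least $D/3$. If it is the first or the last, use Eq. (2). Otherwise apply Eq. (10) to disjoint cubes around $x_1$ and $x_3$, whose resolvents are independent. The same bound holds with $\hat B$ in place of $\hat G$. For the four sites in Eq. (4), $D\ge\max(|r|,|r'|,|x|)$.

Below, $W_y$ denotes the union of the cubes of radius $C_0\ln(1/y)$ around $x_1$ and $x_3$. We take $C_0$ so large that replacing $\hat G$ by $\hat G_{W_y}$ changes the averaged product by $O(y)$ whenever the imaginary parts are at least $y/2$.

**Lemma 1.** The function $\mathbb E\hat G(x,0;z)$ decays exponentially in $x$, uniformly for $z$ near $E$ in the upper half-plane. There are limits $G^R$ and $Q_0$, and a $\theta>0$, such that

$$
|G(k,z)-G^R(k)|\le C|z-E|^\theta,\qquad\|Q(z,w)-Q_0\|\le C(|z-E|+|w-E|)^\theta .
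$$

The operator $Q_0-G^R(k_+)G^R(k_-)$ has a kernel that decays exponentially in $|r|+|r'|$.

*Proof.* As in Ref. [13], we trade a shift of energy for a shift of the potential. Let $F(z,w)=\mathbb E[\hat G(x_1,x_2;z)\hat G(x_3,x_4;w)]$, and let $F_W$ be the same function for a finite set $W$. A common real shift $a$ of $z$ and $w$ replaces $\prod_{x\in W}\rho(v_x)$ by $\prod_{x\in W}\rho(v_x+a)$.

By analyticity, $\varphi(y)=F_W(z+iy,w+iy)$ therefore obeys $|\varphi^{(j)}(y)|\le C|W|^jy^{-2}$ for $j\le3$. Integrating the case $j=3$ twice from $y=1$ gives $|\varphi'(y)|\le C|W|^3[1+\ln(1/y)]$. With $W=W_y$ and $y\le1/2$ we get

$$
|F(z+iy,w+iy)-F(z+iy/2,w+iy/2)|\le C\sqrt y .
$$

Summation over $y,y/2,y/4,\dots$ yields, uniformly in the four sites,

$$
|F(z,w)-F(z+iy,w+iy)|\le C\sqrt y . \tag{12}
$$

Put $\varepsilon=|z-E|+|w-E|$. Trivially $|F(z+iy,w+iy)-F(E+iy,E+iy)|\le C\varepsilon y^{-3}$. The choice $y=\varepsilon^{2/7}$ shows that $F$ has a limit at $(E,E)$, approached with error $O(\varepsilon^{1/7})$. The same argument applies to a single resolvent, and hence to the covariance.

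Now use Eq. (12) with $y$ exponentially small in $D$, together with Eq. (11). The covariance is then bounded by $Ce^{-\mu''D}$ uniformly in $z,w$. The mean of a single resolvent is treated in the same way with Eq. (2). The geometric mean of the two bounds is both $O(\varepsilon^{1/14})$ and exponentially decaying. Summing it as in Eq. (4) proves the lemma. ∎

This proves Theorem 1(b). The next lemma shows that $N_\eta$ disappears on odd functions.

**Lemma 2.** For every odd $h$ with finite support in $r$ there is an $\alpha>0$ such that $\langle h,N_\eta h\rangle\le C\eta^\alpha$.

*Proof.* Since $N_\eta\ge0$, it suffices to take $h=\delta_r-\delta_{-r}$. Let $\mathcal D$ be the determinant of the $2\times2$ block of $\hat B(E+i\eta)$ on the sites $0,r$.

We first refine Minami's two-site average [14]. The corresponding block of $\hat G$ is $[M-\operatorname{diag}(v_0,v_r)]^{-1}$. Here $M$ is symmetric, independent of $v_0,v_r$, and $\operatorname{Im}M>0$. Write $a=\operatorname{Im}M_{11}$, $b=\operatorname{Im}M_{22}$, $M_{12}=m_1+im_2$, and $\Delta=\det\operatorname{Im}M=ab-m_2^2$. Then

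$$
\mathcal D=\frac{\Delta}{|\det[M-\operatorname{diag}(v_0,v_r)]|^2},\qquad\frac{\mathcal D}{|\hat G(0,r)|^2}=\frac{\Delta}{|M_{12}|^2}.
$$

Integrating over $v_0$ and then over $u=\operatorname{Re}M_{22}-v_r$ gives

$$
\iint\mathcal D\,dv_0\,dv_r=\int\frac{\pi\Delta\,du}{a(u^2+b^2)-2m_1m_2u+(m_1^2-m_2^2)b}=\pi^2\sqrt{\frac{\Delta}{\Delta+|M_{12}|^2}} .
$$

Consequently, in any volume,

$$
\mathbb E\mathcal D\le\pi^2\|\rho\|_\infty^2\,\mathbb E\min\Big\{1,\frac{\sqrt{\hat B(0,0)\hat B(r,r)}}{|\hat G(0,r)|}\Big\}. \tag{13}
$$

The numerator is small. Indeed $\hat B(0,0)=\eta\sum_x|\hat G(x,0)|^2$, so Eq. (2) gives $\mathbb E\hat B(0,0)^{s/2}\le C\eta^{s/2}$.

For the denominator we show that $\mathbb E|\hat G(0,r)|^{-\beta}\le C$ for some $\beta>0$, uniformly in $\eta$. Take a shortest path from $0$ to $r$, with $m$ bonds, and delete its neighboring sites one at a time. At the end the path is an isolated chain. Its end-to-end resolvent $t^m/\det(z-\hat H_{\rm path})$ has a bounded negative moment, because $\mathbb E|v_x|^\kappa<\infty$.

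For one deletion, $W'=W\setminus\{x\}$, the Schur complement formula reads

$$
\hat G_W(0,r)=\hat G_{W'}(0,r)+\frac{A}{\zeta-v_x},\qquad\zeta=z-t^2\sum_{x',x''\sim x}\hat G_{W'}(x',x''),
$$

with $A$ independent of $v_x$. Hence $\hat G_{W'}(0,r)/\hat G_W(0,r)=(\zeta-v_x)/(\zeta'-v_x)$, where $\zeta'$ is also independent of $v_x$. By induction from the isolated chain, none of these resolvents vanishes, almost surely. Moreover $\mathbb E|\zeta'-v_x|^{-1/2}\le C$ because $\rho$ is bounded, and $\mathbb E|\zeta|^s\le C$ by Eq. (2). Hölder's inequality applied to the finitely many ratios gives the negative moment.

Use $\min\{1,u\}\le u^{2\alpha}$ in Eq. (13), with $\alpha$ small. Hölder's inequality then yields $\mathbb E\mathcal D\le C\eta^{2\alpha}$.

Finally, $X_h$ is a sum, with phases, of the matrices $\sigma_x=|x+r\rangle\langle x|-|x\rangle\langle x+r|$. Therefore

$$
\langle h,N_\eta h\rangle\le\sum_x\mathbb E\big|\operatorname{tr}(\sigma_0^*\hat B\sigma_x\hat B)\big|.
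$$

We have $\operatorname{tr}(\sigma_0^*\hat B\sigma_0\hat B)=2\mathcal D$, so by the Cauchy-Schwarz inequality each term is at most $2\mathbb E\mathcal D$. By Eq. (2) each term is also at most $C\eta^{-2}e^{-\mu|x|}$. The sum is thus $O(\eta^{2\alpha}\ln^d(1/\eta))$. ∎

**Lemma 3.** There is a bounded operator $P\ge0$ such that, for small $\eta$,

$$
\|N_\eta-P/\eta\|\le C\ell_\eta,\qquad\ell_\eta=\ln^{5d}(1/\eta). \tag{14}
$$

*Proof.* We use Minami's bound in boxes of logarithmic size, an idea from Ref. [15]. Let $F_\eta=\mathbb E[\hat B(x_1,x_2)\hat B(x_3,x_4)]$ at $E+i\eta$. We compute $F_\eta$ and $F_{\eta/2}$ in $W=W_\eta$, with error $O(\eta)$.

Expand in real eigenvectors $\phi_n$ of $\hat H_W$, with eigenvalues $E_n$, and put $b(u)=\eta/[(u-E)^2+\eta^2]$. The terms with two different eigenvectors are bounded by

$$
\sum_{n\ne m}b(E_n)b(E_m)=(\operatorname{tr}\hat B_W)^2-\operatorname{tr}\hat B_W^2 .
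$$

This is a sum of fewer than $|W|^2$ determinants $\mathcal D$, so its mean is at most $C|W|^2$ by Eq. (13).

The remaining terms give $\int b^2\,d\nu$, where $\nu=\mathbb E\sum_n\phi_n(x_1)\phi_n(x_2)\phi_n(x_3)\phi_n(x_4)\,\delta_{E_n}$. The weights in this sum have absolute sum at most one. A common shift of the $v_x$ translates the eigenvalues and leaves the eigenvectors unchanged. Hence $\nu''$ has total variation at most $C|W|^2$, and $\nu$ has a density with Lipschitz constant $C|W|^2$.

It follows that $\eta F_\eta=\frac\pi2\nu(E)+O(\eta|W|^2)$, and likewise for $\eta/2$ with the same $\nu$. Therefore

$$
|\eta F_\eta-\tfrac\eta2F_{\eta/2}|\le C\eta\ln^{2d}(1/\eta).
$$

In the kernel of $N_\eta$, the product of the means gives a bounded operator by Lemma 1. For the covariance we use the last estimate on the $O(\ln^{3d}(1/\eta))$ triples $(r,r',x)$ with $D\le C_1\ln(1/\eta)$, and Eq. (11) on the rest. For large $C_1$ this gives $\|\eta N_\eta-\frac\eta2N_{\eta/2}\|\le C\eta\ell_\eta$.

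The Lipschitz estimate applies equally to any $\eta'\in[\eta/2,\eta]$ in place of $\eta/2$. Summing over dyadic scales proves Eq. (14). ∎

The operator $P$ commutes with $T$, and $P\Pi_-=0$ by Lemma 2. We now show that it has no other null vectors.

**Lemma 4.** $\langle f,Pf\rangle>0$ for every even $f\ne0$, and $\operatorname{Im}G^R(k)<0$ for every $k$.

*Proof.* We use the rank-one structure in $v_0$, as in Ref. [16]. For any $W$ and $x$, the norm $\|\hat G_W(E+i\eta)\delta_x\|$ increases as $\eta\downarrow0$. By Eq. (2) it stays bounded almost surely. The spectral theorem shows that this vector converges in $\ell^2$ to a real limit. By Eq. (2) the limit lies in $\ell^1$, and the convergence also holds in $\ell^1$ in probability.

Let $e=t\sum_{x\sim0}\delta_x$ and $\psi_\eta=\delta_0+\hat G_{\mathbb Z^d\setminus\{0\}}\,e$. Then

$$
\hat G\delta_0=\frac{\psi_\eta}{\zeta_\eta-v_0},\qquad\zeta_\eta=E+i\eta-\langle e,\psi_\eta\rangle,\qquad\operatorname{Im}\zeta_\eta=\eta\|\psi_\eta\|^2 .
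$$

Both $\psi_\eta$ and $\zeta_\eta$ are independent of $v_0$ and have real limits $\psi$ and $\zeta$. Averaging $\hat B(0,0)$ over $v_0$ gives $n(E)=\mathbb E\rho(\zeta)$. So the event $\rho(\zeta)>0$ has positive probability.

Since $\hat B=\eta\hat G\hat G^*$, we have

$$
\langle f,N_\eta f\rangle=\eta^2\|\hat GX_f\hat G\|^2\ge\eta^2\,\mathbb E\big|(\hat GX_f\hat G)(0,0)\big|^2,
$$

$$
-\operatorname{Im}G(k,E+i\eta)=\eta\,\mathbb E\Big|\sum_xe^{ik\cdot x}\hat G(x,0)\Big|^2 .
$$

Integrating over $v_0$ and applying Fatou's lemma, we obtain

$$
\langle f,Pf\rangle\ge\frac\pi2\,\mathbb E\frac{\rho(\zeta)\,|\psi^{\mathsf T}X_f\psi|^2}{\|\psi\|^6},\qquad-\operatorname{Im}G^R(k)\ge\pi\,\mathbb E\frac{\rho(\zeta)\,|\sum_xe^{ik\cdot x}\psi(x)|^2}{\|\psi\|^2}.
$$

For even $f\ne0$ the matrix $X_f$ is symmetric, so $\psi^{\mathsf T}X_f\psi$ is a nonzero quadratic form. So is $(\sum_xe^{ik\cdot x}\psi(x))^2$. It therefore suffices to prove that a continuous quadratic form $\mathcal Q$ on $\ell^1$ is zero if $\mathcal Q(\psi)=0$ with positive probability.

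Take a cube $W$ around the origin, let $\partial W$ be the set of its outer neighbors, and fix the potential outside $W\cup\partial W$. By the Schur complement formula, $\psi$ is a rational function of the remaining $v_x$. Its values outside $W\cup\partial W$ depend linearly on its values on $\partial W$. For a suitable outside configuration $\mathcal Q(\psi)$ vanishes on a set of positive Lebesgue measure, and hence identically.

Let $v_x\to\infty$ on $\partial W$. If $E-\hat H_{W\setminus\{0\}}$ is invertible, then $\psi$ tends to the vector $\psi_W$ supported in $W$ that satisfies $\psi_W(0)=1$ and $(E-\hat H_W)\psi_W=0$ on $W\setminus\{0\}$. Thus $\mathcal Q(\psi_W)=0$.

Every positive function $\phi$ on $W$ with $\phi(0)=1$ arises in this way. To see this, set $v_x=E-t\sum_{x'\sim x,\,x'\in W}\phi(x')/\phi(x)$. The quadratic form of $E-\hat H_{W\setminus\{0\}}$ on the vector $\phi u$, with $u(0)=0$, equals

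$$
t\sum_{\text{bonds in }W}\phi(x)\phi(x')[u(x)-u(x')]^2 ,
$$

which is positive definite. Hence $\psi_W=\phi$. The form $\mathcal Q$ vanishes on an open cone in $\mathbb R^W$, and therefore on all of $\mathbb R^W$. As $W$ is arbitrary, $\mathcal Q=0$. ∎

Lemmas 1 and 4 prove Theorem 1(a). It remains to control the anti-Hermitian part of $K_\eta$, which couples the two parities when $q\ne0$.

Let $g_1$ and $g_2$ denote left and right multiplication by $\hat G(E+iy)$, and let $b_j=-\operatorname{Im}g_j=y|g_j|^2$. Then $K_y$ is the projection of $g_1\bar g_2$, and

$$
\partial_y(g_1\bar g_2)=-ig_1^2g_2+i\bar g_1\bar g_2^2+2g_1^2b_2+2b_1\bar g_2^2 .
$$

The first two terms project to derivatives of $Q$ and of its adjoint. They are $O(y^{\theta-1})$ by Lemma 1 and Cauchy's estimate. The last two are together bounded in modulus by $4b_1b_2/y$. Hence, for all $h$ and $u$,

$$
|\langle h,\partial_yK_y\,u\rangle|\le Cy^{\theta-1}\|h\|\|u\|+\frac4y\,\langle h,N_yh\rangle^{1/2}\langle u,N_yu\rangle^{1/2}. \tag{15}
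$$

*Proof of Theorem 1(c).* For odd $h$, insert Eq. (14) in Eq. (15) and integrate over $y$. This gives $\|\Pi_-K_\eta\|\le C(\ell_\eta/\eta)^{1/2}$. Since $K_\eta^*=TK_\eta T$, the same bound holds for $K_\eta\Pi_-$, and $\Pi_+K_\eta\Pi_+$ is Hermitian. Equations (7) and (14) now give $\eta K_\eta\to2P$. The null space of $P$ was found above. ∎

*Proof of Theorem 2.* By Eq. (7) and Lemma 1,

$$
\operatorname{Re}K(\omega)+\lambda\ge R+\lambda-C|\omega|^\theta+2N(z_+,\bar z_-). \tag{16}
$$

Thus $S(\omega)$ exists, is analytic, and has norm at most $2/c$ in a small half-disc. It has strong boundary values at almost every point of the diameter.

We first find the weak limit on the imaginary axis. Fix $f$ and put $u_\eta=S(2i\eta)f$. By Eq. (16), both $\|u_\eta\|$ and $\langle u_\eta,N_\eta u_\eta\rangle$ are bounded. Equation (14) then gives $\langle u_\eta,Pu_\eta\rangle\le C\eta\ell_\eta$. This has two consequences.

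First, any weak limit point $u$ of $u_\eta$ satisfies $Pu=0$. By Lemma 4, $u$ is odd. Second, for small $y\ge\eta$,

$$
\langle u_\eta,N_yu_\eta\rangle\le C(\eta/y)\ell_\eta+C\ell_y\le C\ell_y .
$$

Let $h$ be odd with finite support. The last bound and Lemma 2 make the right-hand side of Eq. (15), evaluated on $h$ and $u_\eta$, integrable at $y=0$ uniformly in $\eta$. So $|\langle h,(K_\eta-K_y)u_\eta\rangle|\le Cy^\beta$ for some $\beta>0$. Letting $\eta\to0$ in $\langle h,(K_\eta+\lambda)u_\eta\rangle=\langle h,f\rangle$, we get

$$
\langle h,(K_y+\lambda)u\rangle=\langle h,f\rangle+O(y^\beta).
$$

Between two odd functions, $K_y$ coincides with its Hermitian part (7). Since $Pu=0$, Lemmas 2 and 3 give $|\langle h,N_yu\rangle|\le Cy^{\alpha/2}\ell_y^{1/2}$. The limit $y\to0$ yields $\langle h,(R+\lambda)u\rangle=\langle h,f\rangle$. Such $h$ are dense among the odd functions, so $u=u_0:=S_0f$. Hence $u_\eta\to u_0$ weakly.

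We now upgrade this to strong convergence and leave the imaginary axis. Put $u(\omega)=S(\omega)f$ and $R_\lambda=R+\lambda$. Equation (16) gives $\langle u,R_\lambda u\rangle\le\operatorname{Re}\langle f,u\rangle+C|\omega|^\theta$. Therefore

$$
c\,\|u(\omega)-u_0\|^2\le\mathcal U(\omega)+C|\omega|^\theta,
$$

$$
\mathcal U(\omega)=\operatorname{Re}\langle f-2R_\lambda u_0,\,u(\omega)\rangle+\langle u_0,R_\lambda u_0\rangle .
$$

The function $\mathcal U$ is bounded and harmonic. By the weak convergence just proved, $\mathcal U(i\Omega)\to\langle f,u_0\rangle-\langle u_0,R_\lambda u_0\rangle=0$ as $\Omega\to0$.

On the half-disc of radius $2\Omega$, the harmonic function $\mathcal U+C(2\Omega)^\theta$ is nonnegative, and its value at $i\Omega$ tends to zero. Harnack's inequality gives $u(\omega)\to u_0$ in every sector. The harmonic measure of this half-disc, seen from $i\Omega$, has density at least $\mathrm{const}/\Omega$ on $[-\Omega,\Omega]$. Hence also

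$$
\frac1\Omega\int_{-\Omega}^{\Omega}\|u(\omega)-u_0\|^2\,d\omega\to0 .
$$

The same statements hold for $S(\omega)^*=TS(-\bar\omega)T$.

Finally, sum these squared errors, for $S$ and $S^*$, over an orthonormal basis $f_j$ with weights $2^{-j}$. The sum is nonnegative and its mean over $[-\Omega,\Omega]$ tends to zero. It therefore tends to zero outside a set of density zero. As $S$ is uniformly bounded, Eq. (8) follows. ∎

*Proof of the Corollary.* By Theorem 1(a), $\mathcal G^{-1}$ converges in norm to the first term of Eq. (9). Choose $\lambda>0$ in Theorem 2.

For (a), multiply $K^{-1}=S+\lambda SK^{-1}$ by $a_n$. Since $S^*\to S_0$ strongly, the weak limit is $L=\lambda S_0L$. The operator $1-\lambda S_0$ equals $1$ on even functions and $R_-(R_-+\lambda)^{-1}$ on odd ones. This gives (a).

For (b), the operators $(1-\lambda S)^{-1}=1+\lambda K^{-1}$ are uniformly bounded. Hence the self-adjoint operator $1-\lambda S_0$ is invertible, and so is $R_-$. It follows that $K^{-1}=S(1-\lambda S)^{-1}\to R_-^{-1}\Pi_-$ strongly.

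Part (c) is Theorem 2 with $\lambda=0$. ∎

The result becomes explicit for Cauchy disorder, $\rho(v)=\gamma/[\pi(v^2+\gamma^2)]$. This model is an insulator at every energy when $\gamma/t$ is large. A product of retarded resolvents is bounded and analytic for $\operatorname{Im}v_x<0$, so averaging replaces each $v_x$ by $-i\gamma$ [17]. Thus $\Sigma=-i\gamma$, and $Q_0=G^R(k_+)G^R(k_-)$ exactly. With $e_\pm=E-\epsilon(k_\pm)$, the operator $R$ is multiplication by

$$
\frac{e_+e_--\gamma^2}{(e_+^2+\gamma^2)(e_-^2+\gamma^2)} .
$$

The numerator is a nonconstant trigonometric polynomial, so $R$ is injective. The irreducible vertex therefore has no $1/\omega$ pole at any localized energy, and its static limit is

$$
\begin{aligned}
\Lambda_0(k,k';q)={}&(e_++i\gamma)(e_--i\gamma)\,\delta(k-k')\\
&-\frac{(e_+^2+\gamma^2)(e_-^2+\gamma^2)}{2\,(e_+e_--\gamma^2)}\,\big[\delta(k-k')-\delta(k+k')\big].
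\end{aligned} \tag{17}
$$

The delta functions are normalized to the measure $d^dk/(2\pi)^d$. The Cooper pole is replaced by a backscattering delta function with a frequency-independent weight. For $|E|>2dt+\gamma$ the operator $R$ is strictly positive, uniformly in $q$. The vertex is then bounded near $\omega=0$ and converges strongly to Eq. (17).

Other distributions can be treated at weak hopping. Put $g(E)=\int\rho(v)\,dv/(E+i0-v)$ and assume $\rho(E)>0$. The constants in Lemma 1 are uniform as $t\to0$, and $Q(z,z)$ is norm continuous in $t$ at fixed $z$. So $R$ converges in norm to its value at $t=0$. That value is diagonal in $r$, and equals $\operatorname{Re}g^2$ for $r\ne0$ and $-\operatorname{Re}g'$ for $r=0$.

For small $t$, therefore, $R_-$ is invertible whenever $\operatorname{Re}g^2\ne0$. Part (c) of the Corollary applies for all $q$ when both numbers are positive. For Gaussian disorder this is the case at large $|E|$, where both behave as $E^{-2}$.

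We can now see why a regular irreducible vertex does not remove the diffusion pole. References [5,6] use the parquet equation $\Gamma=\Lambda^{eh}+\Lambda^{ee}-\mathcal I$ with a completely irreducible vertex $\mathcal I$ that is free of the pole. Here $\Gamma=\mathcal G^{-1}(K-\mathcal G)\mathcal G^{-1}$ is the full vertex and $\Lambda^{eh}=\Lambda$.

Take either of the above cases in which $R\ge c>0$ for all $q$. The lattice matrix elements of $\Lambda^{eh}$ are then bounded as $\omega\to0$. So are those of $\Lambda^{ee}$, which by time reversal are the same numbers with two indices interchanged. Theorem 1(c) now gives, for each lattice matrix element at $\omega=2i\eta$,

$$
\lim_{\eta\to0}\eta\,\mathcal I=-\lim_{\eta\to0}\eta\,\Gamma=-2\,\mathcal G_0^{-1}P\,\mathcal G_0^{-1},\qquad\mathcal G_0=G^R(k_+)G^A(k_-). \tag{18}
$$

The operator on the right is nonzero for every $q$. The completely irreducible vertex thus carries the entire pole, and its regularity is the premise that fails. By Eq. (6), the electron-hole correlation function at $q=0$ is $\langle1,K1\rangle\simeq2\pi n(E)/(-i\omega)$, with unreduced weight.

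To conclude, we have determined the static electron-hole irreducible vertex of the Anderson insulator. The two-particle resolvent diverges on every even function, so its inverse vanishes there. On odd functions its resolvent converges to that of the retarded-retarded operator $R$. Localization therefore appears as a loss of invertibility of $1-\Lambda\mathcal G$ on the whole even sector, and it does not require a Cooper pole in $\Lambda$. A finite self-energy, the Ward identity and the full diffusion pole all coexist.

We have proved boundedness of $\Lambda$ only when $R$ is strictly positive. In the other cases the limit holds in the resolvent sense of Theorem 2. On the real frequency axis we have not removed the exceptional set of density zero, and nothing is claimed for the metal or the critical point.
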